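# Every orthogonal polyhedron has a net, whatever its genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the surface of every orthogonal polyhedron can be cut along axis-parallel segments and unfolded to a simple planar polygon. This was known only for genus at most two. The polygon is monotone, and the cuts lie on a linear refinement of the vertex grid. We unfold from a source curve, which we construct from a shortest-path tree in a balanced directed graph and a switching argument.

## 1. Introduction

It is a long-standing open question whether the surface of every polyhedron can be cut and flattened into one non-overlapping piece, even when cuts may cross faces. The most studied nonconvex case is that of orthogonal polyhedra. We settle that case.

Throughout, $S$ is the surface of an orthogonal polyhedron: a compact connected 2-manifold without boundary in $\mathbb R^3$ that is a finite union of axis-parallel rectangles. It is orientable, and we fix an orientation. A *vertex* is a point near which $S$ is not invariant under small translations along any coordinate axis.

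The planes through the vertices perpendicular to the axes form the *vertex grid*. They divide $S$ into rectangular *cells*, and every cell edge lies in exactly two cells. The $a\times b\times c$ *refinement* divides each $x$-, $y$- and $z$-interval of the grid into $a$, $b$ and $c$ equal parts respectively.

A *net* of $S$ is a simple polygon $U$ with a continuous, piecewise isometric surjection $\varphi:U\to S$ that is injective on the interior of $U$. Its *cuts* are $\varphi(\partial U)$. The net is *monotone* if every horizontal line meets $U$ in a segment or not at all.

### Previous results

Biedl et al. [1] began the study of the problem and showed that cuts along the edges of the polyhedron do not always suffice. The general results known are these.

| Authors | Genus | Refinement, for $n$ vertices |
|---|---|---|
| Damian, Flatland, O'Rourke [5] | 0 | exponential |
| Damian, Demaine, Flatland [3] | 0 | $O(n^2)$ |
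| Chang, Yen [2] | 0 | $O(n)$ |
| Damian, Demaine, Flatland, O'Rourke [4] | at most 2 | $O(n)$ |

For higher genus, only special families were known to unfold [7, 10]. See [6] for a recent summary. The extension to all genera was proposed in [5]. The authors of [4] call it "the natural endpoint of this line of investigation" and say that genus three and beyond "requires new techniques".

### The new result

**Theorem 1.** *Let $S$ be the surface of an orthogonal polyhedron with $n$ vertices and any genus. Then $S$ has a monotone net whose cuts lie on the $32n\times1\times(16n+1)$ refinement of the vertex grid. The net can be computed in polynomial time.*

For genus at least three, the existence of a net was open even with unrestricted cuts. The linear refinement matches the best order known in genus zero. Our net also never touches itself, whereas the definition in [5] allows contact along the boundary.

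### Method

Itoh, O'Rourke and Vîlcu [8] unfold a convex polyhedron from a curve instead of a point. Their curve lives on a cone, possibly a cylinder, and meets each generator once. They cut the surface into *peels* that project to the curve, and show that these fit into disjoint parts of the cone.

We adopt their terminology, and our construction for nonconvex surfaces resembles theirs, with parallel generators. Our source curve winds around each cylindrical band of $S$, and its peels are rectangles that unfold into disjoint horizontal slabs. Convexity, which [8] needs to make the peels fit, plays no role. The resulting layout is a relative of the staircase of [5].

The difficulty is to find the curve. The curves in [2–5] follow a spanning tree of the bands and turn back at its leaves. In genus $g$, the tree of [4] may have $g$ leaves at which the curve cannot turn back, and a curve has only two ends. We instead return to the root along directed paths, which exist by a degree count.

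Two ideas are borrowed. The doubled strands and their nested pairing at the root come from Chang and Yen [2]. Merging curves by changing transitions is Kotzig's argument for Euler tours [9]. All proofs are given in full.

## 2. Bands, ribbons and routes

A cell has type $xy$, $xz$ or $yz$, according to the directions of its sides.

Between two consecutive grid planes $x=\text{const}$, the surface is the product of an interval with a disjoint union of simple closed polygons. The closure of each component is a flat cylinder, called a *band*. Every $xy$- or $xz$-cell lies in exactly one band.

A band $B$ has two *rims*: $B^-$ at the smaller value of $x$, and $B^+$ at the larger. Rims of different bands count as different objects even when they coincide in space. For a rim $r$, let $\bar r$ be the other rim of its band.

A *port* is a $z$-parallel cell edge of a rim. Each $xz$-cell of a band gives one port on each rim. Hence

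$$r\text{ and }\bar r\text{ have the same number of ports.}\tag{1}$$

Leave a band through a port, and continue in the $y$-direction across $yz$-cells until an $xz$-cell is reached. The cells crossed form a rectangle joining two ports, called a *ribbon*. A ribbon has length zero if the two $xz$-cells are adjacent. Every port is an end of exactly one ribbon, and every $yz$-cell lies in exactly one ribbon.

Say that $B$ *continues* $B'$ if $B^-$ and $(B')^+$ coincide as point sets. In that case every ribbon at either of these rims joins it to the other. A *tube* is a maximal sequence of bands, each continuing the previous one.

**Lemma 2.**

*(a) The graph whose nodes are the bands and whose edges are the ribbons is connected.*

*(b) There are a band $B_0$ in the first $x$-slab and a ribbon, called the cap, that joins two consecutive ports of $B_0^-$.*

*(c) There are at most $n$ tubes.*

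*Proof.* (a) Let $Z$ be the set of cells in the bands and ribbons of one component, and consider its boundary modulo 2. The two cells at an $x$-parallel edge lie in the same band. The two cells at a $z$-parallel edge belong to one ribbon or to the bands at its ends. So the boundary of $Z$ consists of $y$-parallel edges only.

A nonempty finite set of parallel edges has a point of degree one, so it is not a cycle modulo 2. Thus the boundary is empty. Since $S$ is a connected surface, $Z$ contains every cell.

(b) Let $x=a$ be the first grid plane. It contains a rim, and the second cell at any edge of that rim must lie in the plane. Among the cells in this plane choose one with greatest $z$, and let $\rho$ be its ribbon.

No cell of the plane lies above $\rho$. So the cells across the top side of $\rho$ are $xy$-cells in the first slab. The cells across its two ends are $xz$-cells in that slab. These cells form a chain joined along $x$-parallel edges, so they are consecutive cells of one band $B_0$. The top side of $\rho$ is an arc of $B_0^-$ that joins the two end ports and contains no port.

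(c) Suppose that $B^-$ contains no vertex. Call a cell edge of $B^-$ *continued* if its second cell lies in the preceding slab. Near each grid point of $B^-$, the surface is invariant along some axis.

- If this is the $x$-axis, both rim edges at the point are continued.
- Otherwise the rim is straight there and parallel to that axis, and either both edges are continued or neither is.

The first case holds at the corners of the rim. Hence all its edges are continued, and $B$ continues another band.

The first band $B$ of each tube therefore has a vertex on $B^-$. The rims $B^-$ of distinct bands are disjoint, so there are at most $n$ tubes. ∎

Rims may touch in complicated ways on $S$, so we draw curves on an auxiliary surface $\Sigma$. Take disjoint copies of the bands. For each ribbon, attach a *strip* of positive length to the middle thirds of its two ports, joining points of equal $z$. The surface $\Sigma$ inherits an orientation from $S$.

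A *crossing* is an arc through a band from one rim to the other. A *passage* is an arc through a strip from one end to the other.

**Definition.** A *route* is a simple arc in $\Sigma$ that consists alternately of passages and crossings, begins and ends with a passage, and crosses every band. Its *load* is the largest number of crossings in one band or passages in one strip.

Theorem 1 follows from two propositions.

**Proposition 3.** *If there is a route of load at most $m$, then $S$ has a monotone net with cuts on the $4m\times1\times(2m+1)$ refinement.*

**Proposition 4.** *There is a route of load at most $8n$.*

## 3. From a route to a net

This section proves Proposition 3.

### Step 1: rungs and lanes

Use planes $z=\text{const}$ to divide each $xz$-cell into $2m+1$ equal rectangles. These rectangles and the undivided $xy$-cells are the *rungs*. Each band is a cyclic sequence of rungs, each reaching from rim to rim.

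The same planes divide each ribbon into *lanes*, numbered $1,\dots,2m+1$ by increasing $z$. A rung is *even* if it is at the end of an even-numbered lane. Both neighbours of an even rung lie in the same cell as that rung, and neither is even.

The passages in a strip are disjoint, so they are linearly ordered across it. Assign them, in this order, to distinct lanes among $2,4,\dots,2m$. Each end of each crossing is thereby assigned an even rung. On a given rim, distinct ends receive distinct rungs, and their cyclic order is preserved.

### Step 2: winding the crossings

Fix a band $B$ with $L$ rungs and $q$ crossings, where $1\le q\le m$. Let $s\in[0,1]$ be the rescaled $x$-coordinate. Let $t$ be arclength around $B$, directed so that $(s,t)$ is positively oriented. Number the rungs modulo $L$ in the direction of increasing $t$.

Disjoint crossings of an annulus have the same cyclic order on both rims. So we can number the crossings and choose integers

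$$u_1<\dots<u_q<u_1+L,\qquad v_1<\dots<v_q<v_1+L,$$

such that crossing $i$ joins rung $u_i$ on $B^-$ to rung $v_i$ on $B^+$.

For $i<j$, both $u_j-u_i$ and $v_j-v_i$ lie strictly between $0$ and $L$. Hence any two of the numbers $v_i-u_i$ differ by less than $L$. Adding a common multiple of $L$ to all the $v_i$, we arrange that

$$L\le\max_i(v_i-u_i)<2L,\quad\text{and hence}\quad 0<v_i-u_i<2L\ \text{ for all } i.\tag{2}$$

In effect we have replaced the crossings by helices, with the same handedness in every band. These helices and the lanes between them form the source curve.

Extend the indices to all integers by $u_{i+q}=u_i+L$ and $v_{i+q}=v_i+L$. For $\tau\in\mathbb Z$ put

$$I(\tau)=\{i: u_i\le\tau\le v_i\}.$$

This is an interval of integers. By (2) it has between $1$ and $2m$ elements.

From $\tau$ to $\tau+1$, the set gains a new largest element if $\tau+1$ is some $u_i$, and loses its smallest element if $\tau$ is some $v_i$. There is no other change. The two changes never occur together, because adjacent rungs are not both even.

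### Step 3: sharing each band among its crossings

Let $N=|I(\tau)|$. Divide rung $\tau$ at the values

$$s=b^N_j:=\frac12+\frac{2j-N}{4m},\qquad 1\le j<N.$$

These are multiples of $1/(4m)$ in $(0,1)$. Label the resulting *pieces* $P(i,\tau)$, for $i\in I(\tau)$, with $i$ decreasing as $s$ increases. Then $P(i+q,\tau+L)=P(i,\tau)$. So the pieces with $1\le i\le q$ and $u_i\le\tau\le v_i$ tile $B$. They have two properties.

**(P1)** *$P(i,u_i)$ touches $B^-$, and $P(i,v_i)$ touches $B^+$.*

Indeed, $i$ is the largest element of $I(u_i)$ and the smallest element of $I(v_i)$.

**(P2)** *For $u_i\le\tau<v_i$, the pieces $P(i,\tau)$ and $P(i,\tau+1)$ share a segment of positive length.*

This is clear if $I(\tau)=I(\tau+1)$. Otherwise one of the two rungs has $N$ pieces and the other has $N+1$. If $i$ has position $j$ among the $N$ pieces, it has position $j$ or $j+1$ among the $N+1$ pieces. The $j$-th of the $N$ intervals contains $b_j^{N+1}$ in its interior. It therefore overlaps both the $j$-th and the $(j+1)$-st of the $N+1$ intervals.

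### Step 4: the peels

Follow the route. For a crossing $i$ from $B^-$ to $B^+$, list the pieces $P(i,u_i),\dots,P(i,v_i)$. For a crossing from $B^+$ to $B^-$, list them in reverse order. By (2), each list has at least two pieces.

On each piece, call the direction from the entry rim to the exit rim *forward*. The forward direction and the direction to the next piece form the pair $(\partial_s,\partial_t)$ or $(-\partial_s,-\partial_t)$. Both pairs are positively oriented. Thus

$$\text{within a list, the next piece always lies to the left of the forward direction.}\tag{3}$$

Call a lane *used* if it is assigned to a passage other than the first or last passage of the route. Attach the lanes to the pieces as follows.

- By (P1), a used lane joins the last piece of one list to the first piece of the next. Fuse the two pieces and the lane. Intrinsically the result is a rectangle, and the forward directions of its two pieces agree.
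- Attach each unused lane of positive length, at its end with smaller $y$, to the piece that touches the rim there.

We obtain a sequence of intrinsic rectangles $R_1,R_2,\dots$, the *peels*, which tile $S$. Any two consecutive peels contain two consecutive pieces of one list.

### Step 5: the layout

Place each peel in the plane by an orientation-preserving isometry, with its forward direction pointing right. Join $R_{j+1}$ to $R_j$ along the segment given by (P2). By (3), $R_{j+1}$ lies directly above $R_j$.

The peels thus occupy consecutive horizontal slabs, and consecutive peels share a segment of positive length. Their union $U$ is a simple monotone polygon.

We must check that consecutive peels are adjacent on $S$ wherever they touch in the plane. Let $P\subset R_j$ and $P'\subset R_{j+1}$ be their consecutive pieces, lying in a band $B$. In the layout, the rims of $B$ at these two rungs lie on two vertical lines. Between these lines the peels consist of $P$ and $P'$ only, placed as they are on $B$.

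Suppose both peels extend beyond one of the lines. They do so along lanes at two adjacent rungs, and there are two cases.

- *One lane is used.* Its rung is even, so the other lane is an adjacent unused lane of the same ribbon. The peel containing the unused lane stops at the end of that ribbon. The contact is exactly the common side of the two lanes.
- *Neither lane is used.* Both leave the rim in the direction of increasing $y$, from adjacent collinear segments. So they are adjacent on $S$ along the whole of the shorter lane, and this is exactly their contact in the plane.

The maps from the peels to $S$ therefore combine into a continuous, piecewise isometric surjection $\varphi:U\to S$. It is a bijection on the cells of the $4m\times1\times(2m+1)$ refinement.

The two cells at an interior edge of $U$ map to the two cells at the image edge. The cells around an interior grid point map to a closed cycle of cells around its image, and hence to all the cells there. So $\varphi$ is an open map on the interior of $U$. If two interior points had the same image, disjoint neighbourhoods of them would have images overlapping in positive area. This is impossible, because the peels tile $S$. Hence $U$ is a net. ∎

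## 4. Constructing a route

This section proves Proposition 4. We cover the bands by disjoint arcs that begin and end near the cap, each with a band that no other arc crosses. We then double the arcs and use these private bands to join them into one.

### 4.1 A directed graph

Let $D$ be the directed multigraph whose nodes are the rims. The node $r$ stands for a crossing that ends on $r$. A ribbon with ends on rims $r$ and $r'$ contributes the two edges

$$r\to\overline{r'}\qquad\text{and}\qquad r'\to\bar r.$$

Directed walks thus describe alternating sequences of crossings and passages. If $r_1\to\dots\to r_j$ is a walk, so is its *reverse* $\bar r_j\to\dots\to\bar r_1$. A walk *visits* a band once for each occurrence of either of its rims.

Put $r_0=B_0^+$. Both edges contributed by the cap go from $\bar r_0$ to $r_0$.

**Lemma 5.** *$D$ is strongly connected.*

*Proof.* The out-degree of $r$ is the number of ports on $r$, and its in-degree is the number of ports on $\bar r$. These are equal by (1). So the edges split into directed cycles, and it suffices to show that $D$ is connected when directions are ignored.

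The cap puts both rims of $B_0$ in one component. If a component contains both rims of a band, then it contains both rims of any band joined to it by a ribbon, by the two edges of that ribbon. Now apply Lemma 2(a). ∎

### 4.2 Walks with private bands

Give the bands distinct weights $w(B)$ from the sequence $1,5,5^2,\dots$. The weight of a walk is the sum of $w$ over its visits. Let $d(r)$ be the least weight of a walk from $r_0$ to $r$. It exists by Lemma 5.

Choose a shortest-path tree $T$ directed away from $r_0$, and let $\pi(r)$ be its path from $r_0$ to $r$. No edge of $T$ enters $r_0$, so $T$ does not use the cap.

For a band $B$, the path $\pi(B^+)$ ends at the node $B^+$, and the reverse of $\pi(B^-)$ begins there. Join them at this node to obtain a walk $W_B$ from $r_0$ to $\bar r_0$. Its weight is

$$f(B)=d(B^+)+d(B^-)-w(B).$$

These walks have three properties.

**(W1)** *$W_B$ visits each band at most four times.* Each of the two tree paths contains each rim at most once.

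**(W2)** *$W_B$ visits $B$ once or twice.* Besides the visit where the paths are joined, there is one more if $B^-$ is an ancestor of $B^+$ in $T$, and one more if $B^+$ is an ancestor of $B^-$. These cannot both hold.

**(W3)** *If $W_B$ visits $C$, then $f(C)\le f(B)$.* Split $W_B$ at a visit to $C$, keeping that node in both parts, and reverse the second part. This gives walks from $r_0$ to the two rims of $C$, of total weight $f(B)+w(C)$.

**Lemma 6.** *There are bands $C_1,\dots,C_k$, with $1\le k\le n$, such that the walks $W_i:=W_{C_i}$ together visit every band, and $W_j$ does not visit $C_i$ when $j\ne i$.*

*Proof.* While some band is not visited by the walks already chosen, let the next $C_j$ be such a band with $f$ largest. This process ends with every band visited.

Let $i<j$. By construction, $W_i$ does not visit $C_j$, and $f(C_j)\le f(C_i)$. Suppose that $W_j$ visits $C_i$. Then (W3) gives $f(C_i)=f(C_j)$. By (W1), the base-5 digits of this number record how often each band is visited. So $W_i$ and $W_j$ visit the same bands. In particular $W_i$ visits $C_j$, a contradiction.

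A walk from $r_0$ to $\bar r_0$ uses a ribbon at both rims of every band it visits, except possibly at $B_0^-$, where it starts and ends. That rim is at the end of a tube. So a walk that visits one band of a tube visits them all. The $C_i$ therefore lie in different tubes, and $k\le n$ by Lemma 2(c). ∎

### 4.3 Drawing the walks disjointly

By Lemma 2(b), an arc of $B_0^-$ joins the two ends of the cap strip and meets no other strip. Call it the *gap*, and choose a point $o$ in its interior.

**Lemma 7.** *There are pairwise disjoint simple arcs $A_1,\dots,A_k$ in $\Sigma$, with ends in the gap, such that $A_i$ consists of the crossings and passages described by $W_i$.*

*Proof.* We first embed $T$ in $\Sigma$. The middle circle of a band with rims $r,\bar r$ divides it into two annuli $H_r$ and $H_{\bar r}$, adjacent to $r$ and $\bar r$ respectively. Mark two distinct points $p_r,p_{\bar r}$ on this circle.

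We draw each tree edge $r\to r'$ from $p_r$ through $H_r$, along its strip, and through $H_{\overline{r'}}$ to $p_{r'}$. We also draw a *root edge* from $o$ through $H_{\bar r_0}$ to $p_{r_0}$. Every node then has exactly one incoming edge.

In each strip, draw the edges parallel to one another. It remains to draw, in each annulus $H_r$,

- one arc from a specified point of $r$ to $p_{\bar r}$, for the edge entering $\bar r$, and
- arcs from $p_r$ to other specified points of $r$, for the edges leaving $r$.

Draw the first arc. Cutting $H_r$ along it gives a disk with $p_r$ and the other specified points on its boundary. Draw the remaining arcs as a fan in this disk.

The tree and the root edge are now embedded. They meet the middle circles only at the marked points. In each band $C_i$, add a *bridge*: one of the two arcs of the middle circle between its marked points. Following the tree from $o$ to $p_{C_i^+}$, then the bridge, then the tree from $p_{C_i^-}$ back to $o$, gives exactly the crossings and passages of $W_i$.

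Finally, we separate these paths. A thin neighbourhood of the tree and root edge is a disk that meets the gap in an interval about $o$. The bridges leave this disk at $2k$ points. Join these points to distinct points of the interval by disjoint arcs running along the tree paths. To do so, replace each edge by one parallel strand for each bridge end beyond it, and let the strands fan out at each node in their planar order. Together with the bridges, these arcs form $A_1,\dots,A_k$. ∎

### 4.4 Switches

Replace each $A_i$ by two close parallel copies. We now have $2k$ disjoint arcs. By Lemma 6, only the two copies of $A_i$ meet $C_i$.

**Lemma 8.** *By redrawing only the crossings in $C_i$, the two copies of $A_i$ can be changed into two disjoint arcs that pair the same four ends differently. The number of crossings is unchanged, and no closed curve is created.*

*Proof.* By (W2), the band $C_i$ contains $q=2$ or $q=4$ crossings. Number them in cyclic order, so that 1 and 2 are the copies of the first crossing of $C_i$ by $A_i$. Crossing $j$ joins a point $j$ on one rim to a point $j'$ on the other. We take the unprimed points on the rim through which $A_i$ first enters $C_i$.

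Replace these crossings by disjoint crossings from $j$ to $(j+1)'$, with indices modulo $q$. This is possible in an annulus.

If $q=2$, the two arcs exchange their continuations, as required.

Let $q=4$. Since $\Sigma$ is oriented, the left copy of $A_i$ stays on its left. There are two cases.

*The two crossings of $A_i$ have the same direction.* The parts of the copies between the two crossings join $1'$ to $3$ and $2'$ to $4$. The four ends are reached from $1,2,3',4'$. Before the change, $1$ is paired with $3'$ and $2$ with $4'$. After it, the arcs are

$$1\to2'\to4\to1'\to3\to4'\qquad\text{and}\qquad 2\to3'.$$

*The two crossings of $A_i$ have opposite directions.* The middle parts join $1'$ to $4'$ and $2'$ to $3'$. The four ends are reached from $1,2,3,4$. Before the change, $1$ is paired with $4$ and $2$ with $3$. After it, the arcs are

$$1\to2'\to3'\to2\qquad\text{and}\qquad 3\to4'\to1'\to4.$$

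In both cases the pairing changes, and the two arcs contain all four crossings and both middle parts. ∎

We call this pair of arcs *switch $i$*. Each switch has two positions, and the $k$ switches can be set independently.

### 4.5 Joining the arcs

Number the ends of all the arcs $1,\dots,4k$ in order along the gap. For each $j$, the ends $2j-1$ and $2j$ belong to the same switch.

The cap strip is still empty. Draw $2k+1$ parallel passages in it, numbered so that passage $2k+1$ is nearest the gap. Slide the ends $1,\dots,2k$ along the rim to the cap port on their side, and the remaining ends to the other cap port. Then attach them as follows.

- At the first port, attach ends $1,2,\dots,2k$ to passages $1,2,\dots,2k$.
- At the second port, attach ends $4k,4k-1,\dots,2k+1$ to passages $2,3,\dots,2k+1$.

These attachments respect the order along the rim, so they create no intersections. They join

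$$\text{end } j\ \text{ to end }\ 4k+2-j\qquad(2\le j\le 2k).\tag{4}$$

Passages $1$ and $2k+1$ each keep one free end. So, for any setting of the switches, we have one simple arc and possibly some closed curves, all disjoint.

Suppose that the two arcs of some switch lie in different components. At least one of these components is closed. Changing the switch cuts both components and reconnects them to each other, so it merges them into one. Repeat this until the two arcs of every switch lie in the same component.

Write $i\sim j$ if ends $i$ and $j$ now lie in the same component. We have $2j-1\sim2j$ for every $j$. Combining this with (4) gives

$$1\sim2\sim4k\sim4k-1\sim3\sim4\sim4k-2\sim\dots\sim2k\sim2k+2\sim2k+1.$$

This chain contains all $4k$ ends, and every component contains one of them. So there is only one component. It is a simple arc that alternates between passages and crossings, and it begins and ends with a passage. By Lemma 6 it crosses every band. It is therefore a route.

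By (W1), each band has at most $2\cdot4k=8k$ crossings. In a strip other than the cap, distinct passages continue at a fixed end into distinct crossings of one band, so there are at most $8k$ of them. The cap has $2k+1\le8k$ passages. The load is thus at most $8k\le8n$. This proves Proposition 4. ∎

## 5. Proof of Theorem 1

Apply Proposition 3 with $m=8n$ to the route of Proposition 4. This gives a monotone net with cuts on the $32n\times1\times(16n+1)$ refinement.

For the running time, the vertex grid has $O(n^3)$ cells. So $D$ has polynomial size, and the weights $5^j$ have polynomially many bits. The shortest-path tree and the greedy choice in Lemma 6 take polynomial time. The drawings need only be recorded by the order of the strands along each rim. Each change of a switch reduces the number of components, so there are fewer than $2k$ changes. The peels are given by the explicit formulas of Section 3. ∎

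**Remarks.** The genus is never used in the proof. The number $n$ enters only as a bound on the number of tubes, and may be replaced in the refinement by that number. We do not resolve whether constant refinement always suffices, or whether every non-orthogonal polyhedron has a net.
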